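\documentclass{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Aut}{Aut}

\title{Subrank and universality of random tensors over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the subrank of almost all tensors over any finite field. For a random tensor in $\F_q^{n,n,n}$ it is $\lfloor\sqrt{3n-c_q(n)+o(1)}\rfloor$, with an explicit logarithmic term $c_q(n)$. We also prove that for $n\geq r^2/3+48r^{7/4}$ a random tensor restricts to \emph{every} tensor in $\F_q^{r,r,r}$, while for $n<r^2/3$ no tensor does. Both results extend to all orders. As an application, we count tensors of subrank at least $r$.
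\end{abstract}

\section{Introduction}

The subrank $Q(T)$ of a tensor, due to Strassen \cite{Str87}, is the number of independent scalar multiplications that can be obtained from $T$ by linear substitutions. Derksen, Makam and Zuiddam \cite{DMZ22} asked how many of them a typical tensor provides, and proved that the generic subrank in $K^{n,n,n}$ has order $\sqrt n$. Pielasa, \v Safr\'anek and Shatsila \cite{PSS24} then obtained the exact value $\lfloor\sqrt{3n-2}\rfloor$, together with a formula for all orders and formats. Typical subranks over the real numbers are studied in \cite{BDE25}.

The lower bounds in these works show that the differential of a polynomial map is surjective. Over a fixed finite field this does not tell us what proportion of tensors lies in the image. For a random tensor in $\F_2^{n,n,n}$, linear algebra gives $Q(T)\geq(1-o(1))\sqrt n$ and counting gives $Q(T)\leq\sqrt{3n}$. We close this gap and find the exact value, which is not always the generic one.

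The unit tensor is only one possible target of a restriction. Call a tensor of order three \textit{$r$-universal} if every tensor in $K^{r,r,r}$ is a restriction of it. Such a tensor is a single bilinear map that simulates all bilinear maps of size $r$. Kazhdan and Ziegler \cite{KZ20} and Bik, Danelon, Draisma and Eggermont \cite{BDDE22} proved that polynomials and tensors of sufficiently high rank or strength are universal. We ask how small a universal tensor can be. The tensor product map $K^r\times K^r\to K^{r^2}$ shows that side $r^2$ suffices, and over a finite field counting shows that side $r^2/3$ is necessary. We prove that the counting bound is asymptotically attained, and by almost all tensors.

Both questions have classical counterparts for graphs. The clique number of a random graph is concentrated on two values \cite{BE76,Mat76}. Moon's problem \cite{Moo65} on the smallest graph containing all graphs of a given size as induced subgraphs was solved asymptotically by Alon \cite{Alo17}, following work of Bollob\'as and Thomason \cite{BT81} on random graphs.

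\subsection{Results}

Throughout, $q$ is an arbitrary prime power and a random tensor is uniformly distributed. Restrictions and subrank are taken over $\F_q$. Put
$$c_q(n)=2\log_q(q-1)+\log_q\bigl(\sqrt{3n}/\mathrm e\bigr).$$

\begin{theorem}\label{cubical}
Fix $0<\delta\leq1$. With probability tending to $1$ as $n\to\infty$, uniformly in $q$, a random tensor $T\in\F_q^{n,n,n}$ satisfies
$$\Bigl\lfloor\sqrt{3n-c_q(n)-\delta}\Bigr\rfloor\leq Q(T)\leq\Bigl\lfloor\sqrt{3n-c_q(n)+\delta}\Bigr\rfloor .$$
\end{theorem}

The two bounds agree unless $3n-c_q(n)$ is within $\delta$ of a square. Outside a set of $n$ of density zero they equal the generic subrank. For infinitely many $n$, however, the typical subrank is smaller by one over every finite field (Example \ref{perfect}).

For a format $(n_1,\dots,n_k)$ of order $k\geq3$ and an integer $r\leq\min_i n_i$ we write
$$N=n_1+\dots+n_k,\qquad L=1+\log_2r,\qquad
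\mu=\frac{\prod_{i=1}^k\prod_{j=0}^{r-1}(q^{n_i}-q^j)}{q^{r^k}\,(q-1)^{(k-1)r}\,r!}.$$
The number $\mu$ controls the subrank in all formats except those with one overwhelmingly large side.

\begin{theorem}\label{general}
For every $k\geq3$ there is $r_0$ such that the following holds for all $q$. If $r_0\leq r\leq\min_in_i$ and
\begin{equation}\label{balance}
\max_in_i\leq\max\{N,r^{k-1}\}-6k^2rL,
\end{equation}
then a random tensor $T\in\F_q^{n_1,\dots,n_k}$ satisfies
$$\bigl(1-4^{k+1}q^{-r}\bigr)\frac{\mu}{1+\mu}\leq\PP\bigl(Q(T)\geq r\bigr)\leq\mu .$$
\end{theorem}

In Section \ref{sec-universal} we show that slightly above this threshold a random tensor restricts to all tensors of size $r$, and to each of them almost equally often.

\begin{theorem}\label{universal}
Let $k\geq3$ and $r\geq1$. Put $\gamma=\frac{k+1}2-\frac1{2k-2}$ and $s=16k\,r^\gamma$. Suppose that $n_i\geq s$ for all $i$ and that $N\geq r^{k-1}+ks$. Then, with probability at least $1-q^{-r^k}$, a random tensor $T\in\F_q^{n_1,\dots,n_k}$ has the following property. For every $S\in\F_q^{r,\dots,r}$, the proportion $p_T(S)$ of tuples of injective linear maps $g_i\colon\F_q^r\to\F_q^{n_i}$ which restrict $T$ to $S$ satisfies
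$$\bigl|q^{r^k}p_T(S)-1\bigr|\leq q^{-kr}.$$
In particular $T$ is $r$-universal, that is, it restricts to every such $S$.
\end{theorem}

\begin{corollary}\label{smallest}
Fix $k\geq3$. The least $n$ for which there is an $r$-universal tensor of order $k$ in $\F_q^{n,\dots,n}$ is $(1+o(1))\,r^{k-1}/k$ as $r\to\infty$, uniformly in $q$. For $k=3$ it is $r^2/3+O(r^{7/4})$.
\end{corollary}

Our last result concerns the set $\mathcal C_r(K)\subseteq K^{n_1,\dots,n_k}$ of tensors of subrank at least $r$, when $r$ exceeds the generic subrank. By \cite{PSS24} this means that $N\leq r^{k-1}+k-2$.

\begin{theorem}\label{count}
Let $k\geq3$ and let $r$ be sufficiently large in terms of $k$. Suppose that $N\leq r^{k-1}+k-2$ and that $r\leq n_i\leq r^{k-1}-5k^2rL$ for all $i$.
\begin{enumerate}
\item For every $q$ we have $(1-2q^{-r})\,\mu\leq q^{-n_1\cdots n_k}\,|\mathcal C_r(\F_q)|\leq\mu$.
\item Let $K$ be algebraically closed, of any characteristic. A general tensor in $\mathcal C_r(K)$ restricts to a unit tensor of size $r$ on exactly one tuple of $r$-dimensional subspaces, and
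$$\dim\mathcal C_r(K)=n_1\cdots n_k-r\bigl(r^{k-1}-N+k-1\bigr).$$
\end{enumerate}
\end{theorem}

In characteristic zero the dimension formula is due to \cite{PSS24}, where neither large $r$ nor the upper bound on $n_i$ is needed.

The proofs use moments in place of differentials. The second moment argument is modelled on \cite{BE76,Mat76}, and counting special subspaces of a random bilinear map goes back to Ol'shanskii \cite{Ols78}. The main point is to bound how likely two overlapping unit tensors are to be compatible. For universality we need a failure probability small enough for a union bound over all $q^{r^k}$ targets. We obtain it by splitting a Fourier expansion according to multilinear rank and taking a different moment of each part.

\section{Main result}

\subsection{Set-up}

The lemmas of this section are stated for any order $k\geq3$, since we use them again later. Let $K=\F_q$, $V_i=K^{n_i}$ and $[r]=\{1,\dots,r\}$. We view $T\in K^{n_1,\dots,n_k}$ as a multilinear form on $V_1\times\dots\times V_k$, or as a linear form on $\bigotimes_iV_i$. A tuple $g=(g_1,\dots,g_k)$ of linear maps into the spaces $V_i$ defines the restriction $T\circ g$. The unit tensor is
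$$I_r(x_1,\dots,x_k)=\sum_{j=1}^r(x_1)_j\cdots(x_k)_j,$$
and $Q(T)$ is the largest $r$ such that $T\circ g=I_r$ for some $g$. The maps $g_i$ are then necessarily injective.

\begin{definition}
A \textbf{copy} of $I_r$ in $T$ is a tuple $U=(U_1,\dots,U_k)$ of $r$-dimensional subspaces $U_i\subseteq V_i$ such that $T|_U$ is isomorphic to $I_r$. We denote the number of copies by $X$.
\end{definition}

Thus $Q(T)\geq r$ if and only if $X\geq1$.

Since $\prod_{j\geq1}(1-2^{-j})>1/4$, for $a\leq b$ the number of injective linear maps $K^a\to K^b$ lies between $q^{ab}/4$ and $q^{ab}$. Consequently $K^b$ has at most $4q^{a(b-a)}$ subspaces of dimension $a$. We will also use the identity
\begin{equation}\label{intersect}
\Bigl(\bigotimes_iU_i\Bigr)\cap\Bigl(\bigotimes_iU_i'\Bigr)=\bigotimes_i\,(U_i\cap U_i').
\end{equation}

For $d=(d_1,\dots,d_k)\in[r]^k$ we write $e_i=r-d_i$ and $E=e_1+\dots+e_k$. Let $\mathcal G_d$ be the set of tuples of injective linear maps $g_i\colon K^{d_i}\to K^r$. The number of non-zero coordinates of $v\in K^r$ is denoted by $\wt(v)$.

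A large restriction of $I_r$ approximately remembers these weights. The comparison of ranks with weights is familiar from Kruskal's uniqueness theorem \cite{Kru77}.

\begin{lemma}\label{weights}
Over any field, let $g,g'\in\mathcal G_d$ satisfy $I_r\circ g=I_r\circ g'$. Then $|\wt(g_iu)-\wt(g_i'u)|\leq E$ for all $i$ and all $u\in K^{d_i}$.
\end{lemma}

\begin{proof}
We may assume $i=1$. Put $S=I_r\circ g$, let $\ell_{ij}$ be the $j$-th coordinate of $g_i$, and let $J$ be the set of non-zero positions of $g_1u$. Then
$$S(u,\cdot,\dots,\cdot)=\sum_{j\in J}(g_1u)_j\;\ell_{2j}\otimes(\ell_{3j}\otimes\dots\otimes\ell_{kj}).$$
Let $\rho$ be the rank of this tensor, viewed as a matrix with respect to the indicated grouping. Clearly $\rho\leq|J|$.

For each $i$, the forms $\ell_{i1},\dots,\ell_{ir}$ become linearly independent after a suitable set of $e_i$ of them is deleted. Hence $(\ell_{2j})_{j\in J}$ has rank at least $|J|-e_2$, and $(\ell_{3j}\otimes\dots\otimes\ell_{kj})_{j\in J}$ has rank at least $|J|-e_3-\dots-e_k$. Sylvester's rank inequality gives $\rho\geq|J|-E$.

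Therefore $\wt(g_1u)\in[\rho,\rho+E]$. As $\rho$ depends only on $S$ and $u$, the same holds for $g'$.
\end{proof}

For $E=0$ the lemma shows that an automorphism of $I_r$ consists of monomial matrices. They must share one permutation, and the product of the $k$ scalars at each position must be $1$. So $\Aut(I_r)$ is an extension of the symmetric group by a split torus of dimension $(k-1)r$. Over $\F_q$ its order is $(q-1)^{(k-1)r}r!$.

It follows that a fixed tuple $U$ is a copy with probability
\begin{equation}\label{pi}
\pi=\frac{|GL_r(K)|^k}{|\Aut(I_r)|\,q^{r^k}}\leq q^{kr^2-r^k}.
\end{equation}
Summing over $U$ gives $\EE X=\mu$. In particular $\PP(Q(T)\geq r)\leq\mu$. If we put
$$\theta=\theta_q(r)=r^{k-1}+(k-1)\log_q(q-1)+\tfrac1r\log_q r!,$$
then
\begin{equation}\label{mu}
4^{-k}q^{r(N-\theta)}\leq\mu\leq q^{r(N-\theta)}
\qquad\text{and}\qquad r^{k-1}\leq\theta\leq r^{k-1}+k+\log_2r.
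\end{equation}

\subsection{Overlapping copies}

\begin{definition}
For $d\in[r]^k$ let $\nu_d$ be the distribution of $I_r\circ g$ for a uniformly random $g\in\mathcal G_d$. The \textbf{collision probability} is $\kappa_d=\sum_S\nu_d(S)^2$.
\end{definition}

\begin{lemma}\label{pair}
Let $U,U'$ be tuples of $r$-dimensional subspaces and put $d_i=\dim(U_i\cap U_i')$. The probability that both are copies in a random tensor is $\pi^2$ if some $d_i$ is zero, and $\pi^2q^{d_1\cdots d_k}\kappa_d$ otherwise.
\end{lemma}

\begin{proof}
Let $W_i=U_i\cap U_i'$. By \eqref{intersect}, the pair $(T|_U,T|_{U'})$ is uniformly distributed among the $q^{2r^k-d_1\cdots d_k}$ pairs of forms that agree on $W$. If some $d_i$ is zero, the two restrictions are independent.

Otherwise fix bases of the spaces $W_i$. There are $\pi q^{r^k}$ forms on $U$ isomorphic to $I_r$. A uniformly random one can be written as $I_r\circ h$ with independent uniformly random isomorphisms $h_i\colon U_i\to K^r$. Its restriction to $W$ therefore has distribution $\nu_d$, and the same is true for $U'$. Hence exactly $(\pi q^{r^k})^2\kappa_d$ pairs of such forms agree on $W$.
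\end{proof}

\begin{lemma}\label{collision}
If $d\in[r]^k$ and $E\geq1$, then $\kappa_d\leq4^kq^{-kr^2+4krLE}$.
\end{lemma}

\begin{proof}
Fix $g\in\mathcal G_d$. We count the tuples $g'\in\mathcal G_d$ with $I_r\circ g'=I_r\circ g$. The reduced echelon basis of the image of $g_i$ consists of vectors of weight at most $e_i+1$. Their preimages form a basis of $K^{d_i}$. By Lemma \ref{weights}, the map $g_i'$ sends this basis to vectors of weight at most $2E+1\leq3E$.

There are at most $(rq)^{3E}\leq q^{3LE}$ such vectors, so there are at most $q^{3krLE}$ tuples $g'$. Since $|\mathcal G_d|\geq4^{-k}q^{kr^2-rE}$, we obtain
$$\kappa_d\leq\max_S\nu_d(S)\leq4^kq^{-kr^2+rE+3krLE},$$
which proves the lemma.
\end{proof}

We can now bound the second moment. Put $\Lambda=5k^2rL$.

\begin{proposition}\label{second}
Let $r$ be sufficiently large in terms of $k$. If $N\leq r^{k-1}+\sqrt r$ and $r\leq n_i\leq r^{k-1}-\Lambda$ for all $i$, then for every $q$
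$$\EE\,X(X-1)\leq\mu(\mu+q^{-r})
\qquad\text{and}\qquad
\PP(X\geq1)\geq\frac{\mu}{1+\mu+q^{-r}}.$$
\end{proposition}

\begin{proof}
The second inequality follows from the first, because $\PP(X\geq1)\geq(\EE X)^2/\EE X^2$.

By Lemma \ref{pair}, the pairs $(U,U')$ with some $d_i=0$ contribute at most $\mu^2$ to $\EE\,X(X-1)$. For $d\in[r]^k$ with $E\geq1$, write the contribution of the pairs with intersection dimensions $d$ as $\mu Y_d$. It suffices to prove that
\begin{equation}\label{goal}
Y_d\leq r^{-k}q^{-r}.
\end{equation}

Given $U_i$, we choose $U_i'$ by first choosing $U_i\cap U_i'$ and then extending it. This can be done in at most
$$16\,q^{d_ie_i+e_i(n_i-r)}=16\,q^{e_i(n_i-e_i)}$$
ways. Put
$$\Delta=r^k-d_1\cdots d_k-\sum_ie_in_i .$$
Lemma \ref{pair} and \eqref{pi} give $Y_d\leq16^kq^{kr^2-\sum_ie_i^2-\Delta}\kappa_d$. Using either Lemma \ref{collision} or the trivial bound $\kappa_d\leq1$, we get
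\begin{align}
Y_d&\leq64^k\,q^{4krLE-\Delta},\label{fine}\\
Y_d&\leq16^k\,q^{kr^2-\sum_ie_i^2-\Delta}.\label{crude}
\end{align}

Reorder the factors so that $d_1\leq\dots\leq d_k$. Then $e_1\geq1$ and $E\leq ke_1$. We have
$$\sum_ie_in_i\leq e_2N+(e_1-e_2)n_1\leq e_1r^{k-1}+e_2\sqrt r-(e_1-e_2)\Lambda$$
and
$$r^k-d_1\cdots d_k\geq r^k-d_1d_2r^{k-2}=e_1r^{k-1}+d_1e_2r^{k-2}.$$
Hence
\begin{equation}\label{delta}
\Delta\geq e_2\bigl(d_1r^{k-2}-\sqrt r\bigr)+(e_1-e_2)\Lambda .
\end{equation}

\textit{Case 1: $d_1r^{k-2}\geq\Lambda+\sqrt r$.} By \eqref{delta} we have $\Delta\geq e_1\Lambda$. So \eqref{fine} gives $Y_d\leq64^kq^{-k^2rL}$.

For $k\geq4$ and large $r$ this covers every $d$. In the remaining cases $k=3$, $\Lambda=45rL$ and $d_1\leq46L$.

\textit{Case 2: $d_2\geq r/8$.} For large $r$ we have $e_1-e_2=d_2-d_1\geq r/9$. The first term of \eqref{delta} is non-negative, so $\Delta\geq5r^2$. By \eqref{crude}, $Y_d\leq16^3q^{-2r^2}$.

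\textit{Case 3: $d_2<r/8$.} Now $d_1d_2d_3\leq d_1r^2/8$. Using $n_3\geq r$, we also have
$$\sum_ie_in_i\leq e_1N-(e_1-e_3)n_3\leq e_1r^2+r^{3/2}-(e_1-e_3)r.$$
Thus $\Delta\geq\frac78d_1r^2-r^{3/2}+(e_1-e_3)r$. Since $d_1\geq1$ and $e_1,e_2\geq\frac78r$, the exponent in \eqref{crude} is at most
\begin{align*}
3r^2-e_1^2-e_2^2-\tfrac78r^2-e_1r+e_3(r-e_3)+r^{3/2}
&\leq\bigl(3-\tfrac{49}{32}-\tfrac78-\tfrac78+\tfrac14\bigr)r^2+r^{3/2}\\
&=-\tfrac1{32}r^2+r^{3/2}.
\end{align*}

In each case \eqref{goal} holds for all $q\geq2$ once $r$ is large in terms of $k$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{cubical}]
Here $k=3$. For $r=\sqrt{3n}+O(1)$, Stirling's formula gives $\theta_q(r)=r^2+c_q(n)+o(1)$, uniformly in $q$. Assume that $n$ is large.

First let $r=\lfloor\sqrt{3n-c_q(n)+\delta}\rfloor+1$. Then $\theta\geq3n+\delta/2$, so $\PP(Q(T)\geq r)\leq q^{-\delta r/2}$ by \eqref{mu}.

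Now let $r=\lfloor\sqrt{3n-c_q(n)-\delta}\rfloor$. Then $\theta\leq3n-\delta/2$, so $n'=\lceil(\theta+\delta/2)/3\rceil$ is at most $n$. The restriction $T'$ of $T$ to the first $n'$ coordinates of each factor is a random tensor with $Q(T')\leq Q(T)$. We have
$$\theta+\delta/2\leq3n'\leq\theta+4\leq r^2+\sqrt r$$
and $r\leq n'\leq r^2-\Lambda$. So Proposition \ref{second} applies to $T'$, with $\mu\geq4^{-3}q^{\delta r/2}$. It gives $\PP(Q(T)<r)\leq128\,q^{-\delta r/2}$.
\end{proof}

\begin{example}\label{perfect}
Suppose that $3n-2=r^2$, so that the generic subrank is $r$. By \eqref{mu},
$$\PP(Q(T)\geq r)\leq\frac{q^{2r}}{(q-1)^{2r}\,r!}\leq\frac{4^r}{r!}.$$
For large $r$, Theorem \ref{cubical} shows that almost all tensors have subrank $r-1$, however large the field is.
\end{example}

\section{Subrank of random higher-order tensors}

Proposition \ref{second} covers the formats near or below the threshold $N=\theta$. For larger formats we pass to a subtensor, taking care to preserve \eqref{balance}.

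\begin{proof}[Proof of Theorem \ref{general}]
The upper bound was proved in the previous section.

Suppose first that $N\leq\theta+2$. For large $r$ this gives $N\leq r^{k-1}+\sqrt r$, and then \eqref{balance} gives $n_i\leq r^{k-1}-\Lambda$. By Proposition \ref{second},
$$\PP(Q(T)\geq r)\geq\frac\mu{1+\mu+q^{-r}}\geq(1-q^{-r})\frac\mu{1+\mu}.$$

Now suppose that $N>\theta+2$. Condition \eqref{balance} says that $N-\max_in_i\geq6k^2rL$. Decrease a largest side by one. Its new value is at least $r^{k-1}/k-1$, which exceeds $6k^2rL$ for large $r$. If it is still a largest side, then $N-\max_in_i$ has not changed. If not, it is one of the summands of $N-\max_in_i$. Either way the hypotheses still hold.

Repeating this step, we reach a format with $\theta+1<N\leq\theta+2$. As above, Proposition \ref{second} applies to it, and by \eqref{mu} the expected number of copies is at least $4^{-k}q^r$. The corresponding subtensor of $T$ therefore has subrank at least $r$ with probability at least $1-2\cdot4^kq^{-r}$.
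\end{proof}

Some condition such as \eqref{balance} is necessary.

\begin{example}\label{lopsided}
Let $q=2$ and $r=2^{t+1}$, and consider the format $(r,r,r^2-2r+t)$. By \eqref{mu} we have $\mu\geq4^{-3}(r/2)^r/r!$, which tends to infinity with $t$. On the other hand, if $Q(T)\geq r$, then the matrix $T(\cdot,\cdot,w)$ has rank one for at least $r$ vectors $w$. The expected number of such vectors is at most $2^{n_3+2r-r^2}=r/2$. Hence $\PP(Q(T)\geq r)\leq1/2$.
\end{example}

\section{Universal tensors}\label{sec-universal}

In this section we assume the hypotheses of Theorem \ref{universal}.

The \textit{$i$-th support} of $H\in\bigotimes_iV_i$ is the smallest subspace $A_i\subseteq V_i$ such that $H\in V_1\otimes\dots\otimes A_i\otimes\dots\otimes V_k$. The tuple $(\dim A_i)_i$ is the \textit{multilinear rank} of $H$. Recall that $H\in\bigotimes_iA_i$ and that $\dim A_1\leq\prod_{i\geq2}\dim A_i$. A linear map applied to the first factor replaces $A_1$ by its image and does not enlarge the other supports.

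We need two facts about tensors whose sum is zero. Their supports must overlap substantially, and the overlaps also limit the number of such relations.

\begin{lemma}\label{relations}
Let $d\in[r]^k$ and $D=\max_id_i$. For $i\in[k]$ and $j\in[m]$ let $A_{ij}\subseteq V_i$ be a subspace of dimension $d_i$, and put
$$y_{ij}=\dim\Bigl(A_{ij}\cap\sum_{l>j}A_{il}\Bigr).$$
Let $Z$ be the number of tuples $(H_1,\dots,H_m)$ with $H_1+\dots+H_m=0$ in which $H_j$ has supports exactly $A_{1j},\dots,A_{kj}$. Then
\begin{enumerate}
\item $Z\leq q^{\sum_j\prod_iy_{ij}}$;
\item if $Z>0$, then $\sum_{i,j}y_{ij}\geq mD^{1/(k-1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $H_1,H_2,\dots$ in turn. Given $H_1,\dots,H_{j-1}$, the difference of two admissible choices of $H_j$ lies in both $\bigotimes_iA_{ij}$ and $\bigotimes_i\sum_{l>j}A_{il}$. By \eqref{intersect} there are at most $q^{\prod_iy_{ij}}$ choices. This proves the first claim.

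For the second we may assume that $d_1=D$. Put $B_j=\sum_{l<j}A_{1l}$ and $x_j=\dim(A_{1j}\cap B_j)$. Computing the dimension of $\sum_jA_{1j}$ in both orders gives
\begin{equation}\label{orders}
\sum_jx_j=mD-\dim\sum_jA_{1j}=\sum_jy_{1j}.
\end{equation}

Take a tuple counted by $Z$, and apply the projection $V_1\to V_1/B_j$ to the first factor. It kills $H_1,\dots,H_{j-1}$, so the image of $H_j$ equals the image of $-\sum_{l>j}H_l$. The first support of this image has dimension $D-x_j$. For $i\geq2$ its $i$-th support lies in $A_{ij}\cap\sum_{l>j}A_{il}$. Therefore
$$D\leq x_j+\prod_{i\geq2}y_{ij}\leq\Bigl(x_j+\sum_{i\geq2}y_{ij}\Bigr)^{k-1}.$$
Take $(k-1)$-th roots, sum over $j$ and use \eqref{orders}.
\end{proof}

Fix a target $S\in K^{r,\dots,r}$ and a non-trivial additive character $\chi$ of $K$. Let $g$ be a uniformly random tuple of injective maps $K^r\to V_i$. For $d\in[r]^k$ define
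$$f_{S,d}(T)=\sum_G\chi(-S(G))\;\EE_g\,\chi\bigl(T(gG)\bigr),$$
where $G$ runs over the elements of $(K^r)^{\otimes k}$ of multilinear rank $d$. Replacing $G$ by $-G$ shows that $f_{S,d}$ is real. By orthogonality of characters,
\begin{equation}\label{fourier}
q^{r^k}p_T(S)=1+\sum_{d\in[r]^k}f_{S,d}(T).
\end{equation}

\begin{lemma}\label{moment}
Let $D=\max_id_i$ and $\rho=D^{1/(k-1)}$. If $m$ is a positive even integer with $mD\leq s/2$, then
$$\EE_T\,f_{S,d}(T)^m\leq q^{m(krD+kr-s\rho/2)}.$$
\end{lemma}

\begin{proof}
Expand the power using independent copies $g^1,\dots,g^m$ of $g$. The average $\EE_T\,\chi(T(H))$ is $1$ if $H=0$ and $0$ otherwise. So the moment is at most the expected number of tuples $(G_1,\dots,G_m)$, each of multilinear rank $d$, with $\sum_jg^jG_j=0$.

The supports of all the $G_j$ can be chosen in at most $q^{krDm}$ ways. For each choice, their images $A_{ij}$ under the maps $g^j_i$ are independent uniformly random subspaces of dimensions $d_i$. With $Z$ as in Lemma \ref{relations}, it follows that
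\begin{equation}\label{toZ}
\EE_T\,f_{S,d}(T)^m\leq q^{krDm}\,\EE Z.
\end{equation}

Reveal the subspaces in order of decreasing $j$. The space $\sum_{l>j}A_{il}$ has at most $q^{(m-1)Dy}$ subspaces of dimension $y$. Each of them lies in $A_{ij}$ with probability at most $q^{(D-n_i)y}$. Hence the conditional probability that $y_{ij}=y$ is at most $q^{-(n_i-mD)y}$. By Lemma \ref{relations},
$$\EE Z\leq\sum_{(y_{ij})}\ \prod_{j=1}^mq^{\prod_iy_{ij}-\sum_i(n_i-mD)y_{ij}},$$
where the sum is over the arrays with entries in $\{0,\dots,r\}$ and $\sum_{i,j}y_{ij}\geq m\rho$.

The numbers $n_i-s$ are non-negative and their sum is at least $r^{k-1}$. Thus
$$\prod_iy_{ij}\leq r^{k-1}\min_iy_{ij}\leq\sum_i(n_i-s)y_{ij}.$$
So each term of the sum is at most $q^{-(s-mD)m\rho}\leq q^{-sm\rho/2}$. There are at most $(r+1)^{km}\leq q^{krm}$ terms, and the lemma follows from \eqref{toZ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
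Fix $S$ and $d$, and let $D$ and $\rho$ be as in Lemma \ref{moment}. Since $D\leq r$, we have
$$D/\rho\leq r^{1-1/(k-1)}=r^{2\gamma-k}
\qquad\text{and}\qquad
rD/\rho\leq r^{2-1/(k-1)}\leq r^\gamma .$$
The second inequality gives $4krD\leq s\rho/4$.

Let $m$ be the largest even integer not exceeding $s/(2D)$. As $s/(2D)\geq8k$, we have $m\geq s/(4D)$. Markov's inequality and Lemma \ref{moment} give
$$\PP\bigl(|f_{S,d}(T)|>q^{-2kr}\bigr)\leq q^{m(4krD-s\rho/2)}\leq q^{-ms\rho/4}\leq q^{-s^2\rho/(16D)}\leq q^{-16k^2r^k}.$$

There are $q^{r^k}r^k$ pairs $(S,d)$. So with probability at least $1-q^{-r^k}$ we have $|f_{S,d}(T)|\leq q^{-2kr}$ for all of them. In that case \eqref{fourier} gives
$$\bigl|q^{r^k}p_T(S)-1\bigr|\leq r^kq^{-2kr}\leq q^{-kr}$$
for every $S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{smallest}]
A tensor of order $k$ and side $n$ has at most $q^{krn}$ restrictions in $K^{r,\dots,r}$, and there are $q^{r^k}$ targets. So universality requires $n\geq r^{k-1}/k$. By Theorem \ref{universal}, any $n\geq r^{k-1}/k+16kr^\gamma$ suffices. Finally, $\gamma<k-1$, and $\gamma=7/4$ for $k=3$.
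\end{proof}

\section{Number of tensors of subrank at least $r$}

Above the generic subrank, the second moment bound says that a tensor with one copy of $I_r$ rarely has another. Since the bound is uniform in $q$, it also has a geometric consequence. We use the following form of the Lang--Weil estimate \cite{LW54}: if a variety over $\F_p$, possibly reducible, has $O(q^a)$ points over all finite extensions $\F_q$, then its dimension is at most $a$.

\begin{proof}[Proof of Theorem \ref{count}]
By \eqref{mu} and $q-1\geq q/2$, for large $r$ we have
$$\mu\leq\frac{q^{(k-2)r}}{(q-1)^{(k-1)r}\,r!}\leq\frac{2^{(k-1)r}}{r!}\,q^{-r}\leq q^{-r}.$$
Proposition \ref{second} then gives
\begin{equation}\label{rare}
\EE\,X(X-1)\leq2q^{-r}\mu .
\end{equation}
The indicator of the event $X\geq1$ lies between $X-X(X-1)$ and $X$. Taking expectations proves the first claim.

For the second claim consider the varieties, defined over $\mathbb Z$,
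\begin{align*}
\mathcal Z&=\{(T,g)\mid T\circ g=I_r\},\\
\mathcal Z'&=\{(T,g,g')\mid T\circ g=T\circ g'=I_r,\ \operatorname{im}g_i\neq\operatorname{im}g_i'\text{ for some }i\}.
\end{align*}
The first is a bundle of affine spaces over the set of injective tuples $g$. It is therefore irreducible of dimension $z=n_1\cdots n_k+rN-r^k$, and $|\mathcal Z(\F_q)|\leq q^z$.

Each copy corresponds to $|\Aut(I_r)|$ tuples $g$. So \eqref{rare} gives
$$|\mathcal Z'(\F_q)|\leq2q^{-r}\,|\Aut(I_r)|\,|\mathcal Z(\F_q)|\leq2\,r!\,q^{z+(k-2)r}.$$
Hence $\dim\mathcal Z'\leq z+(k-2)r$ in every positive characteristic. The same holds in characteristic zero, where the dimension equals that of the reduction modulo almost every prime.

The torus of $\Aut(I_r)$ acts freely on $g'$. Thus every non-empty fibre of the projection $\mathcal Z'\to\mathcal Z$ has dimension at least $(k-1)r$, and the image has dimension at most $z-r$. So for a general $(T,g)\in\mathcal Z$ the tensor $T$ has only one copy of $I_r$.

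The projection $\mathcal Z\to\mathcal C_r(K)$ is surjective, and we have shown that its general fibre is one orbit of $\Aut(I_r)$. Therefore $\dim\mathcal C_r(K)=z-(k-1)r$, as claimed.
\end{proof}

\section{Further research directions}

\subsection{Exact threshold for universality}
For order three, our results place the largest $r$ for which a random tensor is $r$-universal between $\sqrt{3n}-O(n^{3/8})$ and $\sqrt{3n}$. We do not know whether it is always $\sqrt{3n}-O(1)$. The exact subrank in the formats excluded by \eqref{balance} also remains to be found. Example \ref{lopsided} shows that the expected number of copies does not determine it there.

\subsection{Algorithms and explicit tensors}
Our proofs are not constructive. Gaussian elimination finds a copy of $I_r$ in a random tensor in $\F_2^{n,n,n}$ for $r=(1-o(1))\sqrt n$. Can a polynomial-time algorithm reach $(1+\varepsilon)\sqrt n$? Is there an explicit $r$-universal tensor over $\F_2$ of side $(1+o(1))r^2/3$?

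\subsection{Rank and asymptotic subrank}
Theorem \ref{universal} relies on the independence of the entries of $T$. If the unit tensor $I_n$ were $r$-universal for $n=(1+o(1))r^2/3$, then the maximal rank in $\F_q^{r,r,r}$ would be asymptotic to $r^2/3$. Our method does not prove this. For the same reason it does not apply to Kronecker powers, and it gives no new information on the asymptotic subrank of a generic or random tensor.

\end{document}
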